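\documentclass[a4paper,oneside,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{ltheorem}{Theorem}
\renewcommand{\theltheorem}{\Alph{ltheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\cexp}{\mathsf{E}}
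\newcommand{\per}{\mathsf{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}

\title[Short proofs of cancellative sparse domination]{Cancellative sparse domination by one stopping time and one change of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, self-contained proofs of the cancellative sparse bounds of Conde-Alonso, Lorist and Rey. One stopping time handles martingale transforms, square functions and Haar shifts together. For Calder\'on--Zygmund operators, a change of variables replaces the Whitney decomposition and its partition of unity. The proofs also give more: the constant is linear in the complexity of a normalized shift, and the kernel need only satisfy H\"ormander's condition in its first variable.
\end{abstract}

\maketitle

\section*{Introduction}

A singular operator can often be bounded pointwise by a sum of positive local terms, indexed by a thin family of cubes. This method, sparse domination, grew out of Lerner's proof \cite{Le13} of the $A_2$ theorem \cite{Hy12}, and reached its pointwise form in \cite{CR16,LN19,La17,Le16}. Here thin means $\eta$-sparse: each cube $Q$ of the family contains a set of measure at least $\eta|Q|$, and these sets are pairwise disjoint. In the classical bounds, the term attached to $Q$ is an average of $|f|$. Such a term cannot tell an atom from its absolute value, so it is of no use in Hardy spaces.

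Conde-Alonso, Lorist and Rey \cite{CLR26} found coefficients that do see the difference, namely percentiles of cancellative maximal functions. Let $\D$ be the standard dyadic grid of $\R^d$, let $\D(Q)$ consist of a cube $Q$ and the cubes obtained from it by repeated bisection, and let $\ip{f}_Q$ be the mean of $f$ on $Q$. For $0<r<1$, put
\[
\per^r_Q(h):=\inf\bigl\{\lambda\in\R:\ |Q\cap\{h>\lambda\}|\le r|Q|\bigr\},
\qquad
\M_Qf:=\sup_{R\in\D(Q)}|\ip{f}_R|\ind_R .
\]
The main result of \cite{CLR26} bounds an operator by a sparse sum of such percentiles. It has a dyadic form and a Euclidean form, Theorems A and D there, and our purpose is to simplify the proofs of both. We start with the dyadic form. The maximal truncation $T^*$ of a shift $T$ and its size $\|T\|_{\rm sh}$ are defined in Subsection \ref{sub:shifts}.

\begin{ltheorem}\label{th:A}
Let $T$ be a Haar shift of complexity $(a,b)$, for instance a dyadic martingale transform, and let $r=2^{-d(a+3)-1}$. Every bounded $f$ admits a $\frac12$-sparse family $\Ss\subseteq\D$ with
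\[
T^*f\lesssim_d (b+1)\,\|T\|_{\rm sh}\sum_{Q\in\Ss}\per_Q^r(\M_Qf)\ind_Q\qquad\text{a.e. on }\R^d.
\]
\end{ltheorem}

The versions for martingale transforms and square functions on a general regular filtration are in Corollary \ref{cor:mart}. In \cite{CLR26}, transforms and shifts are treated separately, each by a local percentile inequality followed by a recursion. For shifts this takes a Calder\'on--Zygmund decomposition, repeated enlargements of the exceptional set and the $L^2$ bound for $T^*$. We obtain all of these results from Proposition \ref{prop:stop}, whose proof uses only orthogonality and Doob's weak-type inequality. The idea of using regularity to stop before a martingale becomes large goes back to Burkholder and Gundy \cite{BG70}, and it is also used in \cite[Proposition 2.1]{CLR26}. Restarting at the stopping time follows Lacey \cite{La17}. Our observation is that a shift is a martingale transform with a delay, and that one stopping time can absorb the delay.

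The constant for shifts in \cite{CLR26} is exponential in the complexity, and the authors ask whether it can be improved. With the usual normalization of shifts, Theorem \ref{th:A} makes it linear. The exponential decay of $r$ cannot be avoided, see Remark \ref{rem:sharp}.

\medskip

In the Euclidean form, $\M_Q$ gives way to the smooth maximal function
\[
\M^s_Qf(x):=\sup_{x\in P\subseteq Q}\ \sup_{\varphi\in\F_s(P)}\frac1{|P|}\Bigl|\int f\varphi\Bigr|,
\]
where $P$ runs over cubes and $\F_s(P)$ is the class of normalized bumps of smoothness $s$ supported in $P$. The next statement applies to the operators of Definition \ref{def:CZ}, which include all the $s$-smooth Calder\'on--Zygmund operators of \cite{CLR26}.

\begin{ltheorem}\label{th:B}
Let $s>0$, let $T$ be an $s$-regular Calder\'on--Zygmund operator, and let $r=2^{-d-3}$. Every bounded $f$ supported in a cube $Q_0$ admits a $\frac12$-sparse family $\Ss\subseteq\D(Q_0)$ with
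\[
|Tf|\lesssim\sum_{Q\in\Ss}\per_Q^r(\M^s_{3Q}f)\ind_Q\qquad\text{a.e. on }Q_0.
\]
\end{ltheorem}

The proof in \cite{CLR26} feeds two estimates into the principle of \cite{LLO22}. The first rests on the smooth Calder\'on--Zygmund decomposition over Whitney cubes, as in \cite[Chapter III]{St93}. The second is an oscillation estimate over annuli, which uses mixed smoothness of the kernel in its two variables. Di Plinio \cite{DP26a,DP26b} has since extended the theory to coefficients taken modulo polynomials, which also capture the kind of cancellation studied in \cite{Le26}. His arguments use a stopping principle, a Whitney decomposition and a wavelet representation.

We write down the good part of a function $F$ in one formula. If $\rho$ is a small multiple of the distance to the set where the maximal function is small, and $\phi$ is a bump of integral one, we take
\[
g(z)=\int F(z+\rho(z)v)\,\phi(v)\,\bigl(1+v\cdot\nabla\rho(z)\bigr)\dd v .
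\]
The last factor is the Jacobian of $z\mapsto z+\rho(z)v$, and it supplies the cancellation of $F-g$. A single estimate for $F-g$ then covers all truncations of the kernel at once. There is no covering lemma, no oscillation estimate and no need for mixed smoothness. Mollifiers of variable radius are classical \cite{Bu98}, and the Jacobian identity is a form of the continuous partition of unity of Solovej and Spitzer \cite{SS03}. We have not seen it used for a Calder\'on--Zygmund decomposition. The remaining steps are standard: Marcinkiewicz's integral, Cotlar's argument (see \cite[Chapter I]{St93}), and Lerner's grand maximal truncation and recursion \cite{Le16}. We include their proofs.

Section \ref{sec:mart} proves Theorem \ref{th:A} and its martingale versions, and Section \ref{sec:CZ} proves Theorem \ref{th:B}. The two sections are independent, and neither uses a result from the papers cited above. We do not revisit the single-scale results or the weighted applications of \cite{CLR26}.

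\section{Regular martingales - one stopping time}\label{sec:mart}

\subsection{Martingale transforms and square functions}
Let $(\Omega,\F,\mu)$ be a probability space with a filtration $\{\F_k\}_{k\ge0}$ and conditional expectations $\cexp_k$. Relations between functions are meant almost everywhere. Fix $f\in L^\infty(\Omega)$, and write $f_k=\cexp_kf$, $df_0=f_0$ and $df_k=f_k-f_{k-1}$. We assume that the filtration is regular with constant $\kappa\ge1$, that is, $\cexp_{k+1}h\le\kappa\,\cexp_kh$ for all $h\ge0$ and all $k$. In particular,
\begin{equation}\label{eq:reg}
\ind_A\le\kappa^n\,\cexp_k\ind_A,\qquad A\in\F_{k+n}.
\end{equation}
The conditional percentile $\per_k^rh:=\inf\{q\in\mathbb Q:\cexp_k\ind_{\{h>q\}}\le r\}$, see \cite{To75,CLR26}, is $\F_k$-measurable. Approximating it from above by rational-valued $\F_k$-measurable functions shows that $\cexp_k\ind_{\{h>\per_k^rh\}}\le r$. Our coefficients are
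\[
\lambda_k:=\per_k^r\Bigl(\sup_{n\ge k}|f_n|\Bigr),\qquad \lambda_\infty:=0.
\]
For a stopping time $\nu$, the function $\lambda_\nu$ is the one denoted by $\per^r_\nu(\M_{(\nu)}f)\ind_{\{\nu<\infty\}}$ in \cite{CLR26}.

\begin{definition}\label{def:sub}
Let $a,b\ge0$ be integers. A sequence $\{u_l\}_{l\ge0}$ of functions with values in a separable Hilbert space is \emph{$(a,b)$-subordinate} to $f$ if there is $i\in\{0,1\}$ such that, for all $l$,
\[
u_l\text{ is $\F_{l+b+1}$-measurable},\qquad \cexp_{l+b}u_l=0,\qquad |u_l|\le\cexp_{l+i}|df_{l+a+1}|.
\]
\end{definition}

We will take $i=1$ for martingale transforms and $i=0$ for shifts.

\begin{proposition}\label{prop:stop}
Let $\{u_l\}$ be $(a,b)$-subordinate to $f$. Let $0<\theta<1$ and $0<r<\theta\kappa^{-a-1}$, and put $L=2(\theta-r\kappa^{a+1})^{-1/2}$. There are stopping times $0=\nu_0\le\nu_1\le\dots$ such that, on $\{\nu_j<\infty\}$, we have $\nu_{j+1}>\nu_j$ and
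\begin{gather}
\cexp\bigl[\ind_{\{\nu_{j+1}<\infty\}}\,\big|\,\F_{\nu_j}\bigr]\le\theta,\label{eq:thin}\\
\Bigl|\sum_{\nu_j\le l<n}u_l\Bigr|\le(L+2b+2)\lambda_{\nu_j}\qquad\text{for all integers }n\in[\nu_j,\nu_{j+1}].\label{eq:block}
\end{gather}
\end{proposition}

\begin{proof}
It suffices to construct $\nu_1$. Indeed, the same construction started at time $k$ gives a stopping time $\nu^{(k)}>k$, and we then set $\nu_{j+1}=\nu^{(k)}$ on $\{\nu_j=k\}$.

Let $\lambda=\lambda_0$ and $B=\{\sup_n|f_n|>\lambda\}$, so that $\cexp_0\ind_B\le r$. Define
\begin{gather*}
\tau:=\inf\{n\ge0:\cexp_n\ind_B\ge\kappa^{-a-1}\},\qquad
Y_n:=\sum_{0\le l<n}\ind_{\{l<\tau\}}u_l,\\
\nu_1:=\tau\wedge\inf\{n\ge0:|Y_{n-b}|>L\lambda\},
\end{gather*}
where $Y_n=0$ for $n\le0$. The sequence $\{Y_n\}_{n\ge0}$ is a martingale for the filtration $\{\F_{n+b}\}_{n\ge0}$, so $\nu_1$ is a stopping time. Since $r<\kappa^{-a-1}$, we have $\tau\ge1$, and hence $\nu_1\ge1$.

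If $k\le n+a+1$, the set $\{|f_k|>\lambda\}$ belongs to $\F_{n+a+1}$ and is contained in $B$. By \eqref{eq:reg}, its indicator is at most $\kappa^{a+1}\cexp_n\ind_B$, which is less than $1$ on $\{n<\tau\}$. Thus
\[
|f_k|\le\lambda\qquad\text{whenever }k\le\tau+a .
\]
As $\{l<\tau\}\in\F_l$, it follows that the increments of $Y$ satisfy
\[
|Y_{l+1}-Y_l|\le\cexp_{l+i}\bigl|\ind_{\{l<\tau\}}df_{l+a+1}\bigr|\le2\lambda .
\]
The first of these inequalities, together with Jensen's inequality and the orthogonality of martingale differences, gives
\[
\cexp_0|Y_n|^2\le\sum_{l<n}\cexp_0\bigl|\ind_{\{l<\tau\}}df_{l+a+1}\bigr|^2=\cexp_0|f_{(n\wedge\tau)+a}-f_a|^2\le4\lambda^2 .
\]
We apply Doob's weak-type inequality, conditionally on $\F_0$, to $\cexp_n\ind_B$ and to $|Y_n|^2$. Noting that $Y$ vanishes on $\{\lambda=0\}$, we obtain \eqref{eq:thin}:
\[
\cexp_0\ind_{\{\nu_1<\infty\}}\le\cexp_0\ind_{\{\tau<\infty\}}+\cexp_0\ind_{\{\sup_n|Y_n|>L\lambda\}}\le r\kappa^{a+1}+4L^{-2}=\theta .
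\]
Finally, if $n\le\nu_1$, then $Y_n=\sum_{l<n}u_l$ and $|Y_{n-1-b}|\le L\lambda$. Adding the last $b+1$ increments gives \eqref{eq:block}.
\end{proof}

Following \cite{DPS25}, an increasing sequence of stopping times is called sparse if \eqref{eq:thin} holds with $\theta=\frac12$. The next result contains \cite[Corollaries 2.2 and 2.3]{CLR26}, where $r=1/(2\kappa+6)$.

\begin{corollary}\label{cor:mart}
Let $0<r<1/(2\kappa)$. Let $\sigma_k$ be $\F_{\max\{k-1,0\}}$-measurable, with $|\sigma_k|\le1$. Each of the estimates
\[
\sup_n\Bigl|\sum_{k=0}^n\sigma_k\,df_k\Bigr|\lesssim_{\kappa,r}\sum_{j\ge0}\lambda_{\nu_j},
\qquad
\sum_{k\ge0}|df_k|^2\lesssim_{\kappa,r}\sum_{j\ge0}\lambda_{\nu_j}^2
\]
holds for some sparse sequence of stopping times $\{\nu_j\}$.
\end{corollary}

\begin{proof}
The terms with $k=0$ are harmless: $\{|f_0|>\lambda_0\}$ belongs to $\F_0$ and has conditional probability at most $r<1$, so it is null. For the others, apply Proposition \ref{prop:stop} with $a=b=0$ and $\theta=\frac12$. For the first estimate, take $u_l=\sigma_{l+1}df_{l+1}$ and sum \eqref{eq:block} over $j$. For the second, take $u_l=df_{l+1}e_l$, where $\{e_l\}$ is the standard basis of $\ell^2$, and sum the squares of \eqref{eq:block}.
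\end{proof}

The corollary extends to measures that are $\sigma$-finite on $\F_0$, by splitting $\Omega$ into $\F_0$-measurable sets of finite measure.

\subsection{Haar shifts}\label{sub:shifts}
Let $\D_l(Q)$ be the $l$-th generation of $\D(Q)$. A Haar shift of complexity $(a,b)$ is an operator
\[
T=\sum_{Q\in\D}A_Q,\qquad A_Qf=\sum_{I\in\D_a(Q)}\sum_{J\in\D_b(Q)}\alpha^Q_{IJ}\ip{f,h_I}h_J ,
\]
with bounded coefficients. The sums also run over the $2^d-1$ Haar functions of each cube. Writing $A_Q(x,y)$ for the kernel of $A_Q$, we set
\[
\|T\|_{\rm sh}:=\sup_{Q,x,y}|Q|\,|A_Q(x,y)|,\qquad
T^*f:=\sup_{k\le n}\Bigl|\sum_{2^k\le\ell(Q)\le2^n}A_Qf\Bigr| .
\]
We always have $\|T\|_{\rm sh}\lesssim_d2^{d(a+b)/2}\sup|\alpha^Q_{IJ}|$ and $|\alpha^Q_{IJ}|\le\|T\|_{L^2\to L^2}$, so Theorem \ref{th:A} contains \cite[Theorem 2.7]{CLR26}. Under the usual normalization $|\alpha^Q_{IJ}|\le\sqrt{|I||J|}/|Q|$ of \cite{Hy12}, we have $\|T\|_{\rm sh}\lesssim_d1$. Dyadic martingale transforms are shifts of complexity $(0,0)$.

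On a fixed cube, Theorem \ref{th:A} is a special case of Proposition \ref{prop:stop}. What remains is to patch the cubes together.

\begin{proof}[Proof of Theorem \ref{th:A}]
Assume that $\|T\|_{\rm sh}=1$, and let $\lambda_Q=\per_Q^r(\M_Qf)$. Give a cube $W\in\D$ its normalized Lebesgue measure and the filtration generated by the $\D_l(W)$. Then $\kappa=2^d$, and $\lambda_l=\lambda_Q$ on each $Q\in\D_l(W)$. For such a cube, $A_Qf=A_Q(df_{l+a+1})$, and so $|A_Qf|\le\ip{|df_{l+a+1}|}_Q\ind_Q$. Therefore $u_l=\sum_{Q\in\D_l(W)}A_Qf$ is $(a,b)$-subordinate to $f$. We apply Proposition \ref{prop:stop} with $\theta=4^{-d}$, for which $L=2^{d+3/2}$.

Call $Q\in\D_l(W)$ a stopping cube of $W$ if $\nu_j=l$ on $Q$ for some $j$, and let $E_Q=Q\cap\{\nu_{j+1}=\infty\}$. These sets are pairwise disjoint, and $|E_Q|\ge(1-\theta)|Q|$ by \eqref{eq:thin}.

Now let $\mathcal W$ consist of the dyadic cubes with a vertex at the origin and side length in $\{4^k:k\in\mathbb Z\}$. For $P\in\D$, let $W$ be the smallest cube of $\mathcal W$ containing $P$, and let $\pi(P)$ be the smallest stopping cube of $W$ containing $P$. Put $\Ss=\pi(\D)$. Given $x$ and $Q\in\Ss$, the cubes $P\ni x$ with $\pi(P)=Q$ belong to consecutive generations, all in one interval $[\nu_j(x),\nu_{j+1}(x))$. By \eqref{eq:block}, used twice, the sum of $A_Pf(x)$ over any consecutive run of them is at most $2(L+2b+2)\lambda_Q$ in absolute value. Hence
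\[
T^*f\le2(L+2b+2)\sum_{Q\in\Ss}\lambda_Q\ind_Q .
\]
To check sparseness, let $Q=\pi(P)$ and $W$ be as above, and let $W'\in\mathcal W$ be the subcube of $W$ of measure $\theta|W|$. If $Q\ne W$, then $|Q|\le|W\setminus E_W|\le|W'|$ and $Q\not\subseteq W'$, so $Q$ is disjoint from $W'$. Whether or not $Q=W$, we get $|E_Q\setminus W'|\ge(1-2\theta)|Q|\ge\frac12|Q|$. The sets $E_Q\setminus W'$ are pairwise disjoint, because the sets $W\setminus W'$ are.
\end{proof}

\begin{remark}\label{rem:sharp}
For $a\ge1$, the conclusion of Theorem \ref{th:A} fails when $r\ge2^{-da}$, whatever the constant. Choose $I\in\D_a(Q)$, $J\in\D_b(Q)$ and a point $x$ with $h_J(x)\ne0$ that lies outside the child of $Q$ containing $I$. Let $T=\ip{\,\cdot\,,h_I}h_J$ and $f=h_I$, so that $Tf(x)\ne0$. Every $\M_Pf$ vanishes off $I$, and a dyadic cube $P\ni x$ either misses $I$ or contains $Q$. Thus $\per^r_P(\M_Pf)=0$ for all such $P$.
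\end{remark}

\section{Calder\'on--Zygmund operators - one change of variables}\label{sec:CZ}

Write $s=m+\delta$, with $m\ge0$ an integer and $0<\delta\le1$. Cubes have sides parallel to the axes. Implicit constants in this section depend only on $d$, $s$, $\|T\|_{L^2\to L^2}$ and the constant $C_K$ below.

\begin{definition}\label{def:CZ}
A bounded linear operator $T$ on $L^2(\R^d)$ is an \emph{$s$-regular Calder\'on--Zygmund operator} if $Tf(x)=\int K(x,y)f(y)\dd y$ for $f\in L^\infty_c(\R^d)$ and a.e. $x\notin\supp f$, where
\begin{align}
|\partial_y^\alpha K(x,y)|&\le\frac{C_K}{|x-y|^{d+|\alpha|}},&&|\alpha|\le m,\label{eq:K1}\\
|\partial_y^\alpha K(x,y)-\partial_y^\alpha K(x,y')|&\le\frac{C_K|y-y'|^\delta}{|x-y|^{d+s}},&&|\alpha|=m,\ |y-y'|\le\tfrac12|x-y|,\label{eq:K2}\\
\int_{\R^d\setminus2R}|K(x,y)-K(x',y)|\dd y&\le C_K,&&R\text{ a cube},\ x,x'\in R.\label{eq:K3}
\end{align}
\end{definition}

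The $s$-smooth operators of \cite{CLR26} satisfy \eqref{eq:K1}, \eqref{eq:K2} and several further conditions. One of these is $|K(x,y)-K(x',y)|\lesssim|x-x'|^\varepsilon|x-y|^{-d-\varepsilon}$ for $|x-x'|\le\frac12|x-y|$. Using it where $|x-y|\ge2\sqrt d\,\ell(R)$, and \eqref{eq:K1} elsewhere, gives \eqref{eq:K3}.

The class $\F_s(P)$ consists of the real functions $\varphi$ supported in $P$ such that $|\partial^\alpha\varphi|\le\ell(P)^{-|\alpha|}$ for $|\alpha|\le m$, and $|\partial^\alpha\varphi(y)-\partial^\alpha\varphi(y')|\le\ell(P)^{-s}|y-y'|^\delta$ for $|\alpha|=m$. Let $\|\cdot\|_{C^s}$ denote the norm of $C^{m,\delta}(\B)$, where $\B$ is the open unit ball. We measure smoothness on the ball $B(z,t)$ by
\[
\|u\|_{z,t}:=\|u(z+t\,\cdot)\|_{C^s}.
\]
These norms are submultiplicative up to a constant. By scaling and the mean value theorem,
\begin{equation}\label{eq:scale}
\|u-u(z)\|_{z,t}\lesssim(t/t')^\delta\|u\|_{z,t'},\qquad0<t\le t'.
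\end{equation}
Let $0\le\psi_Q\le1$ be the rescalings of a fixed smooth cutoff, with $\psi_Q=1$ on $2Q$ and support in the interior of $3Q$. Then $\|\psi_Q\|_{z,t}\lesssim1$ whenever $t\lesssim\ell(Q)$. Finally, fix $c=1/(40\sqrt d)$ and put
\[
[k]_x:=\sup_{z\ne x}|x-z|^d\,\|k\|_{z,\,c|x-z|} .
\]
This is finite when $k$ behaves like an $s$-smooth kernel with pole at $x$. The only kernel computation we need says that truncations of $K$ are of this kind.

\begin{lemma}\label{lem:kernel}
If $R$ is a cube and $x,\xi\in R$, then $k=K(\xi,\cdot)(1-\psi_R)$ is bounded and $[k]_x\lesssim1$.
\end{lemma}

\begin{proof}
Boundedness follows from \eqref{eq:K1}. Let $t=c|x-z|$. We may assume that $B(z,t)$ contains a point $y\notin2R$, since otherwise $k$ vanishes on this ball. Then $|\xi-y|\ge\ell(R)/2$, and so
\[
39\sqrt d\,t\le|x-y|\le|\xi-y|+\sqrt d\,\ell(R)\le3\sqrt d\,|\xi-y| .
\]
Hence $|\xi-z|\ge12t$, and \eqref{eq:K1} and \eqref{eq:K2} give $\|K(\xi,\cdot)\|_{z,t}\lesssim t^{-d}$. Also $\|1-\psi_R\|_{z,t}\lesssim1$, because either $B(z,t)$ misses $3R$ or $t\lesssim\ell(R)$.
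\end{proof}

We come to the decomposition. Its proof is the only place where the definition of $\M^s_{3Q}$ is used.

\begin{proposition}\label{prop:dec}
Let $f$ be bounded, let $Q$ be a cube, and suppose that $\M^s_{3Q}f\le\lambda$ on a nonempty measurable set $G\subseteq Q$. Then $|f|\lesssim\lambda$ a.e. on $G$. Moreover, there are functions $g$ and $I\ge0$, with $|g|\lesssim\lambda\ind_{4Q}$ a.e. and $\int_GI\lesssim|Q|$, such that
\begin{equation}\label{eq:dec}
\Bigl|\int k\,(f\psi_Q-g)\Bigr|\lesssim\lambda\,[k]_x\,I(x)
\end{equation}
for every $x\in G$ and every bounded $k$ with $[k]_x<\infty$.
\end{proposition}

\begin{proof}
Let $F=f\psi_Q$ and $\rho=c\dist(\cdot,G)$. Fix $0\le\phi\in C_c^\infty(\B)$ with integral one, and define, for a.e. $z$,
\[
\phi_z(v):=\phi(v)\bigl(1+v\cdot\nabla\rho(z)\bigr),\qquad
g(z):=\int F(z+\rho(z)v)\,\phi_z(v)\dd v .
\]
Note that $\|\phi_z\|_{C^s}\lesssim1$ and that $\rho\le\ell(Q)$ on $4Q$. If $B(z,\rho(z))$ meets $3Q$, then $\rho(z)\le c(\rho(z)+2\sqrt d\,\ell(Q))$, so $\rho(z)<\ell(Q)/2$ and $z\in4Q$. Thus $F$ vanishes on $B(z,\rho(z))$ when $z\notin4Q$.

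The hypothesis gives, for every $\varphi$ compactly supported in $\B$,
\begin{equation}\label{eq:test}
\Bigl|\int F(z+tv)\varphi(v)\dd v\Bigr|\lesssim\lambda\|\varphi\|_{C^s},\qquad t>0,\quad\rho(z)\le t\le\ell(Q).
\end{equation}
Indeed, the integral equals $t^{-d}\int f\Phi$, where $\Phi(y)=\psi_Q(y)\varphi((y-z)/t)$. Pick $x_0\in G$ with $|x_0-z|\le2t/c$. Then $\{x_0\}\cup\supp\Phi$ lies in a cube $P\subseteq3Q$ of side $\min\{4t/c,3\ell(Q)\}\eqsim t$. The real and imaginary parts of $\Phi$ belong to $C\|\varphi\|_{C^s}\F_s(P)$, so \eqref{eq:test} follows from $\M^s_{3Q}f(x_0)\le\lambda$.

Taking $\varphi=\phi$ and $t\to0$ in \eqref{eq:test} shows that $|F|\lesssim\lambda$ a.e. on $\{\rho=0\}$. This bounds $f$ on $G$, and $g$ on $\{\rho=0\}$. On the rest of $4Q$, \eqref{eq:test} with $t=\rho(z)$ gives $|g|\lesssim\lambda$.

Now we change variables. For fixed $v\in\B$, the map $z\mapsto z+\rho(z)v$ sends each line parallel to $v$ onto itself. On that line it is increasing and bi-Lipschitz, with derivative $1+v\cdot\nabla\rho$. By substitution in one variable and Fubini's theorem,
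\[
\int kF=\int(kF)(z+\rho(z)v)\,\bigl(1+v\cdot\nabla\rho(z)\bigr)\dd z .
\]
We integrate this against $\phi(v)\dd v$ and subtract $\int kg$, to find
\[
\int k\,(F-g)=\int_{4Q\cap\{\rho>0\}}\int F(z+\rho(z)v)\,\bigl[k(z+\rho(z)v)-k(z)\bigr]\phi_z(v)\dd v\dd z .
\]
For $x\in G$ we have $\rho(z)\le c|x-z|$. By \eqref{eq:test} and \eqref{eq:scale}, the inner integral is therefore bounded by a constant times
\[
\lambda\,\|k-k(z)\|_{z,\rho(z)}\lesssim\lambda\,[k]_x\frac{\rho(z)^\delta}{|x-z|^{d+\delta}} .
\]
This is \eqref{eq:dec}, with the Marcinkiewicz integral $I(x):=\int_{4Q}\rho(z)^\delta|x-z|^{-d-\delta}\dd z$. Lastly,
\[
\int_GI\le\int_{4Q\cap\{\rho>0\}}\rho(z)^\delta\int_{|x-z|\ge\rho(z)}\frac{\mathrm{d}x}{|x-z|^{d+\delta}}\dd z\lesssim|Q|.\qedhere
\]
\end{proof}

We apply this to a smooth version of the grand maximal truncation of \cite{Le16},
\[
\Nn_Qf:=\sup_{R\in\D(Q)\setminus\{Q\}}\|T(f\psi_Q-f\psi_R)\|_{L^\infty(R)}\ind_R .
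\]

\begin{proposition}\label{prop:local}
Under the hypotheses of Proposition \ref{prop:dec},
\[
\int_G\bigl(|T(f\psi_Q)|+\Nn_Qf\bigr)\lesssim\lambda|Q| .
\]
\end{proposition}

\begin{proof}
Let $F=f\psi_Q$, and take $g$ and $I$ from Proposition \ref{prop:dec}. Let $R\in\D(Q)\setminus\{Q\}$ contain a point $x\in G$. The $L^2$ bound for $T$ gives, for every bounded $h$,
\begin{equation}\label{eq:L2}
|\ip{T(h\psi_R)}_R|\lesssim\ip{|h|^2}_{3R}^{1/2}.
\end{equation}
Put $k_\xi=K(\xi,\cdot)(1-\psi_R)$ for $\xi\in R$. Since $3R\subseteq2Q$, we have $f\psi_Q-f\psi_R=F(1-\psi_R)$. By Lemma \ref{lem:kernel} and \eqref{eq:dec}, for a.e. $\xi\in R$,
\[
|T(f\psi_Q-f\psi_R)(\xi)|=\Bigl|\int k_\xi F\Bigr|\lesssim\Bigl|\int k_\xi g\Bigr|+\lambda I(x).
\]
By \eqref{eq:K3}, $\int k_\xi g$ differs by $O(\lambda)$ from its mean over $\xi\in R$. That mean is $\ip{Tg}_R-\ip{T(g\psi_R)}_R$, and its second term is $O(\lambda)$ by \eqref{eq:L2}. Consequently,
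\[
\Nn_Qf\lesssim\lambda+\M_Q(Tg)+\lambda I\qquad\text{on }G.
\]
As $\M_Q$ and $T$ are bounded on $L^2$, we have $\int_Q\M_Q(Tg)\lesssim|Q|^{1/2}\|g\|_2\lesssim\lambda|Q|$. This proves the estimate for $\Nn_Qf$.

For the other term, \eqref{eq:L2} gives $|\ip{TF}_R|\lesssim\Nn_Qf(x)+\ip{|f|^2}_{3R}^{1/2}$. Letting $R$ shrink to $x$, we get $|TF|\lesssim\Nn_Qf+|f|\lesssim\Nn_Qf+\lambda$ a.e. on $G$.
\end{proof}

The usual recursion now finishes the argument.

\begin{proof}[Proof of Theorem \ref{th:B}]
Let $Q\in\D(Q_0)$ and $\lambda_Q=\per_Q^r(\M^s_{3Q}f)$. The set $G=Q\cap\{\M^s_{3Q}f\le\lambda_Q\}$ satisfies $|Q\setminus G|\le r|Q|$. By Proposition \ref{prop:local} and Chebyshev's inequality, there is $C\lesssim1$ such that
\[
E:=Q\cap\bigl\{|T(f\psi_Q)|+\Nn_Qf>C\lambda_Q\bigr\}
\]
has measure at most $2r|Q|=2^{-d-2}|Q|$. This remains true if $\lambda_Q=0$, since $E\cap G$ is then null.

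Let $\operatorname{ch}(Q)$ be the family of maximal cubes $R\in\D(Q)$ with $|R\cap E|>2^{-d-1}|R|$. These cubes cover almost all of $E$, and their total measure is at most $\frac12|Q|$. Comparing such an $R$ with its parent gives $|R\cap E|\le\frac12|R|$. So $R$ contains a point outside $E$, whence $|T(f\psi_Q-f\psi_R)|\le C\lambda_Q$ a.e. on $R$. We conclude that
\[
|T(f\psi_Q)|\le C\lambda_Q+\sum_{R\in\operatorname{ch}(Q)}|T(f\psi_R)|\ind_R\qquad\text{a.e. on }Q.
\]
Iterate this inequality starting from $Q_0$, for which $f\psi_{Q_0}=f$, and let $\Ss$ consist of $Q_0$ and all the cubes selected along the way. The sets $Q\setminus\bigcup_{R\in\operatorname{ch}(Q)}R$ show that $\Ss$ is $\frac12$-sparse. The cubes selected at step $n$ have total measure at most $2^{-n}|Q_0|$, so at almost every point the iteration ends after finitely many steps. It yields $|Tf|\le C\sum_{Q\in\Ss}\lambda_Q\ind_Q$ a.e. on $Q_0$.
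\end{proof}

\begin{thebibliography}{LLO22}

\bibitem[BG70]{BG70}
D.L. Burkholder and R.F. Gundy.
\newblock Extrapolation and interpolation of quasi-linear operators on martingales.
\newblock {\em Acta Math.}, 124:249--304, 1970.

\bibitem[Bur98]{Bu98}
V.I. Burenkov.
\newblock {\em Sobolev spaces on domains}.
\newblock Teubner, Stuttgart, 1998.

\bibitem[CLR26]{CLR26}
J.M. Conde-Alonso, E.~Lorist, and G.~Rey.
\newblock Cancellative sparse domination.
\newblock arXiv:2603.08446, 2026.

\bibitem[CR16]{CR16}
J.M. Conde-Alonso and G.~Rey.
\newblock A pointwise estimate for positive dyadic shifts and some applications.
\newblock {\em Math. Ann.}, 365(3-4):1111--1135, 2016.

\bibitem[DiP26a]{DP26a}
F.~Di~Plinio.
\newblock Sparse domination modulo polynomials.
\newblock arXiv:2610.09771, 2026.

\bibitem[DiP26b]{DP26b}
F.~Di~Plinio.
\newblock Percentile oscillations and the intrinsic square function.
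\newblock arXiv:2611.01687, 2026.

\bibitem[DPS25]{DPS25}
K.~Domelevo, S.~Petermichl, and K.A. \v{S}kreb.
\newblock Continuous sparse domination and dimensionless weighted estimates for the Bakry--Riesz vector.
\newblock {\em J. Reine Angew. Math.}, 824:137--166, 2025.

\bibitem[Hyt12]{Hy12}
T.P. Hyt\"onen.
\newblock The sharp weighted bound for general Calder\'on--Zygmund operators.
\newblock {\em Ann. of Math.}, 175(3):1473--1506, 2012.

\bibitem[Lac17]{La17}
M.T. Lacey.
\newblock An elementary proof of the $A_2$ bound.
\newblock {\em Israel J. Math.}, 217(1):181--195, 2017.

\bibitem[Ler13]{Le13}
A.K. Lerner.
\newblock A simple proof of the $A_2$ conjecture.
\newblock {\em Int. Math. Res. Not.}, (14):3159--3170, 2013.

\bibitem[Ler16]{Le16}
A.K. Lerner.
\newblock On pointwise estimates involving sparse operators.
\newblock {\em New York J. Math.}, 22:341--349, 2016.

\bibitem[Ler26]{Le26}
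A.K. Lerner.
\newblock Sparse domination of Calder\'on--Zygmund operators by mean oscillations.
\newblock arXiv:2605.25919, 2026.

\bibitem[LLO22]{LLO22}
A.K. Lerner, E.~Lorist, and S.~Ombrosi.
\newblock Operator-free sparse domination.
\newblock {\em Forum Math. Sigma}, 10:Paper No. e15, 2022.

\bibitem[LN19]{LN19}
A.K. Lerner and F.~Nazarov.
\newblock Intuitive dyadic calculus: the basics.
\newblock {\em Expo. Math.}, 37(3):225--265, 2019.

\bibitem[SS03]{SS03}
J.P. Solovej and W.L. Spitzer.
\newblock A new coherent states approach to semiclassics which gives Scott's correction.
\newblock {\em Comm. Math. Phys.}, 241:383--420, 2003.

\bibitem[Ste93]{St93}
E.M. Stein.
\newblock {\em Harmonic analysis: real-variable methods, orthogonality, and oscillatory integrals}.
\newblock Princeton University Press, Princeton, 1993.

\bibitem[Tom75]{To75}
R.J. Tomkins.
\newblock On conditional medians.
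\newblock {\em Ann. Probability}, 3:375--379, 1975.

\end{thebibliography}

\end{document}
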